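\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ZF}{\mathcal{Z}\mathrm{F}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\I}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{Minimal cuts and bounded projections to the $\calZ$--factor graph}
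\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G = A_1 * \cdots * A_k * F_N$ be a non-sporadic free product of torsion-free groups. Clay--Uyanik proved that the trees in the relative outer space in which a given non-peripheral element has length at most $L$ project to a subset of the $\calZ$--factor graph whose diameter is bounded in terms of $L$ alone. We give a short proof that uses only Bass--Serre theory and the counting of edges across a cut. It treats all elements in the same way and gives the explicit bound $2\log_2 L + 6$, which does not depend on $G$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F$ be a free group of finite rank. The preimage in $\Aut(F)$ of a subgroup of $\Out(F)$ is an extension of $F$, and one would like to know when this extension is hyperbolic. For closed surface groups the question is answered by work of Farb--Mosher~\cite{FM}, Hamenst\"adt~\cite{Ham} and Kent--Leininger~\cite{KL}: the subgroup of the mapping class group must be finitely generated and quasi-isometrically embed in the curve complex. For free groups, Dowdall--Taylor showed that a quasi-isometric embedding into the co-surface graph suffices~\cite{DT}. This condition is not necessary, as the subgroup may preserve proper free factors.

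To take such factors into account, Clay--Uyanik~\cite{CU} work with a free product
\[ G = A_1 * \cdots * A_k * F_N \]
relative to the set $\calA$ of conjugacy classes of the $A_i$. The role of Teichm\"uller space is played by the relative outer space $\calO$, the role of the curve complex by the $\calZ$--factor graph $\ZF$, and there is a projection $\pi \colon \calO \to \ZF$. For a non-peripheral element $g$, let $\calO_L(g)$ be the set of trees in $\calO$ in which $g$ translates by at most $L$ edges. (The definitions are recalled in Section~\ref{sec:graphs}.) Their main theorem \cite[Theorem~1.1]{CU} bounds the diameter of $\pi(\calO_L(g))$ by a constant that depends on $L$ but not on $g$. We prove it in the following form.

\begin{theorem}\label{thm:main}
Suppose $(G,\calA)$ is a non-sporadic torsion-free free product, $g \in G$ is non-peripheral and $L \geq 1$. Then $\pi(\calO_L(g))$ has diameter at most $2\log_2 L + 6$ in $\ZF$.
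\end{theorem}

For $L < 1$ the set $\calO_L(g)$ is empty, so this contains the theorem of Clay--Uyanik.

The only earlier proof we know of is the one in~\cite{CU}. It deals in turn with simple, quadratic, $\calZ$--simple and arbitrary elements. The third case builds on work of Otal~\cite{Otal} and Cashen--Macura~\cite{CM}, and uses the theory of cut points and cut pairs in boundaries of relatively hyperbolic groups~\cite{DH,HH}. The last case passes to a limiting $\mathbb{R}$--tree and appeals to the Rips machine, and so yields no explicit bound. We need none of these tools, and we never ask which type of element $g$ is.

Instead, we minimize the length of $g$ over free splittings with one orbit of edges. Such a splitting divides the non-peripheral elements of $G$ into two half-spaces. We call a Boolean combination of half-spaces a \emph{cut}, and give it a \emph{weight} by counting the conjugates of $g$ that it separates from their inverses (Section~\ref{sec:cuts}). Cuts are a version of the edge cut sets of~\cite{CM,CU}. Let $m$ be the least weight of a cut. We now outline the three steps of the proof and indicate where the ideas come from.

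\medskip

\noindent {\it Descent:} Every one-edge free splitting $S$ is compatible with one in which the excess $\abs{g}_S - m$ is at least halved (Section~\ref{sec:descent}). The halving is modeled on Hatcher's surgery of spheres~\cite{Hatcher} and Hempel's logarithmic bound for curves~\cite{Hempel}. To turn a cut into a splitting we use a move of Whitehead~\cite{Whitehead}; see \cite[Section~5]{GH19} for such moves in free products and~\cite{RVW} for their relation to minimal cuts. The use of minimal cuts to produce splittings goes back to Stallings and Dunwoody~\cite{Dunwoody}. Lemma~\ref{lem:atom} combines Mader's argument for atoms of transitive graphs~\cite{Mader} with the parity argument of Padberg--Rao~\cite{PR}.

\medskip

\noindent {\it Length two:} An element of length at most two in a one-edge free splitting is elliptic in an adjacent $\calZ$--splitting, which can be written down (Section~\ref{sec:two}). This is a variant of a result of Guirardel--Horbez on quadratic elements~\cite[Corollary~2.20]{GH22}.

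\medskip

\noindent {\it Minimal splittings:} Two one-edge free splittings in which $g$ has length $m$ are at distance at most four (Section~\ref{sec:minimal}). When $m > 0$, a cut of weight $m$ cannot split three disjoint cuts of weight $m$. This count also underlies the circular structure of minimal cuts found by Dinits--Karzanov--Lomonosov~\cite{DKL} and, for ends of graphs, by Evangelidou--Papasoglu~\cite{EP}. For us it says that the squares of the Guirardel core~\cite{Guirardel} of the two splittings fit together into a surface; compare the surfaces of Fujiwara--Papasoglu~\cite{FP}. Unless there are at most two squares, a boundary curve of this surface is a non-peripheral element of length at most two in both splittings, and the previous step applies to it.

\medskip

The theorem is deduced in Section~\ref{sec:main proof}. The works just mentioned are cited for credit only, and no result from them is used in the proof.

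\section{Free splittings and the $\calZ$--factor graph}\label{sec:graphs}

In this section we fix terminology, following~\cite{CU}, and record the facts from Bass--Serre theory~\cite{Serre} that we need.

Let $G = A_1 * \cdots * A_k * F_N$, where the $A_i$ are non-trivial torsion-free groups and $F_N$ is free of rank $N$. An element is \emph{peripheral} if it is trivial or conjugate into some $A_i$. We assume throughout that $(G,\calA)$ is \emph{non-sporadic}, which means that the decomposition is not one of $\{1\}$, $A_1$, $\ZZ$, $A_1 * A_2$, $A_1 * \ZZ$.

A \emph{splitting} is a simplicial tree, not a point, with a minimal cocompact action of $G$ without inversions in which each $A_i$ fixes a vertex. For a cocompact action, minimality means that there is no vertex of valence one, and then every edge lies on the axis of a hyperbolic element. Hyperbolic elements are non-peripheral. Edges have length one, $\abs{g}_S$ is the translation length of $g$ in $S$, and $G_v$ is the stabilizer of a vertex $v$. We allow vertices of valence two in auxiliary trees.

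A splitting is a \emph{$\calZ$--splitting} if each edge stabilizer is trivial or generated by a non-peripheral element. It is \emph{free} if all edge stabilizers are trivial, and \emph{one-edge} if it has a single orbit of edges. A \emph{Grushko tree} is a free splitting whose elliptic elements are all peripheral; its non-trivial vertex stabilizers are the conjugates of the $A_i$. A \emph{collapse} of $S$ is obtained by contracting each edge of a proper invariant set of edges, and we regard the edges of the collapse as edges of $S$. Two splittings are \emph{compatible} if they are collapses of a common one.

\begin{definition}
The vertices of $\ZF$ are the $\calZ$--splittings, up to equivariant isometry. Two are adjacent if they are compatible or if some non-peripheral element is elliptic in both. The path metric is denoted $d$. The space $\calO$ consists of the Grushko trees equipped with invariant metrics, $\pi \colon \calO \to \ZF$ resets all edge lengths to one, and $\calO_L(g) = \{T \in \calO \mid \abs{g}_{\pi(T)} \leq L\}$.
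\end{definition}

We will use two standard facts.

\begin{itemize}
\item[(F1)] Every Grushko tree has at least two orbits of edges, as $(G,\calA)$ is non-sporadic. Hence every one-edge free splitting has a non-peripheral elliptic element.
\item[(F2)] Every free splitting $S$ is a collapse of a Grushko tree. Indeed, by the theorems of Kurosh and Grushko each $G_v$ is a free product of finitely many conjugates of the $A_i$ and a free group of finite rank. We may therefore equivariantly replace $v$ by a Grushko tree for $G_v$, or by a point if $G_v$ is trivial or conjugate to some $A_i$. Since edge stabilizers are trivial, the vertices at which the two ends of an edge of $S$ are reattached can be chosen freely.
\end{itemize}

\section{Cuts}\label{sec:cuts}

To compare different free splittings, we realize their edges as partitions of a single set. Let $\Omega$ be the set of non-peripheral elements of $G$, on which $G$ acts by conjugation, and write $U^c = \Omega - U$.

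\subsection{Half-spaces and cuts}
Let $e$ be an oriented edge of a free splitting $S$, with reverse $\bar e$, and let $p$ be a vertex of $S$. The \emph{half-space} $H(e)$ is the set of $x \in \Omega$ such that $e$ points towards $x^n p$ for all large $n$. If $x$ is hyperbolic, this says that $e$ points towards its attracting end. If $x$ is elliptic, it says that $e$ points towards its unique fixed vertex, because $x$ has infinite order and acts freely on the edges at that vertex. Thus $H(e)$ does not depend on $p$, we have $H(\bar e) = H(e)^c$, and
\begin{equation}\label{eq:axis}
\text{$H(e)$ contains exactly one of $x$, $x^{-1}$} \iff \text{$x$ is hyperbolic and $e$ lies on its axis.}
\end{equation}
In particular half-spaces are non-empty. An edge that survives a collapse keeps its half-spaces.

A \emph{direction} at a vertex $v$ is an oriented edge with initial vertex $v$. In a Grushko tree every element of $\Omega$ is hyperbolic, so the half-spaces of the directions at $v$ partition $\Omega$.

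\begin{definition}
A \emph{cut} is a non-empty proper subset of $\Omega$ that is a finite Boolean combination of half-spaces of free splittings. A cut $U$ \emph{splits} a set if that set meets both $U$ and $U^c$. It \emph{crosses} an edge $e$ if it splits both $H(e)$ and $H(\bar e)$. The union of the edges of a free splitting $S$ that $U$ crosses is denoted $X_S(U)$.
\end{definition}

\begin{lemma}\label{lem:finite}
Let $U$ be a cut, $T$ a Grushko tree and $S$ a free splitting.
\begin{enumerate}
\item\label{item:far} There is a finite subtree $K \subset T$ such that $U$ does not split $H(e)$ for any edge $e$ outside $K$ that points away from $K$.
\item\label{item:vertex} At each vertex of $T$, one of $U$, $U^c$ meets $H(e)$ for only finitely many directions $e$.
\item\label{item:slice} The set $X_S(U)$ is empty or a finite subtree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an edge of any free splitting $S'$. The vertex stabilizers of $T$ fix points in $S'$, so there is an equivariant map $\phi \colon T \to S'$ taking edges to finite edge paths. As $T/G$ is finite and $f$ has trivial stabilizer, only finitely many edges $e_1,\ldots,e_r$ of $T$ have $f$ in their image. Delete their interiors. Each remaining component is mapped to one side of $f$. For $x \in \Omega$, the points $x^n p$ eventually stay in one component, which is determined by the half-spaces $H(e_i)$ that contain $x$. Since $\phi(x^n p) = x^n\phi(p)$, the set $H(f)$ is a Boolean combination of the $H(e_i)$.

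It follows that $U$ is a finite Boolean combination of half-spaces of $T$. Statements \eqref{item:far} and \eqref{item:vertex} hold for these half-spaces and pass to such combinations. By (F2) we may take $T$ to collapse to $S$, and then $X_S(U)$ is finite by \eqref{item:far}. It is connected because each half-space of an edge lying between two crossed edges contains a half-space of one of them.
\end{proof}

\subsection{Weights}
Fix $g \in \Omega$. Form a graph $\Gamma$ with vertex set $\Omega$ that has, for each coset $y\I{g}$, one edge joining $ygy^{-1}$ to $yg^{-1}y^{-1}$. The \emph{weight} $c(U)$ of $U \subseteq \Omega$ is the number of edges of $\Gamma$ with exactly one endpoint in $U$. It is invariant under $G$ and under taking complements. By checking one edge of $\Gamma$ at a time, we get
\begin{equation}\label{eq:submodular}
c(U \cap V) + c(U \cup V) \leq c(U) + c(V), \qquad c(U - V) + c(V - U) \leq c(U) + c(V).
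\end{equation}
By \eqref{eq:axis}, $c(H(e))$ counts the cosets $y\I{g}$ for which $y^{-1}e$ lies on an axis of $g$. This is the number of translates of $e$ in a fundamental domain of that axis, or zero if $g$ is elliptic. So for every free splitting $S$,
\begin{equation}\label{eq:length}
\abs{g}_S = \sum_{e} c(H(e)),
\end{equation}
where $e$ runs over one edge from each orbit of unoriented edges. In particular all cuts have finite weight.

\begin{definition}
Let $m(g)$ be the least weight of a cut. A one-edge free splitting $S$ is \emph{minimal for $g$} if $\abs{g}_S = m(g)$.
\end{definition}

Every one-edge free splitting $S$ satisfies $\abs{g}_S \geq m(g)$ by \eqref{eq:length}.

\subsection{Surgery}
Suppose $v$ is a leaf of the finite tree $X_S(U)$, and let $e$ be the direction at $v$ that lies in $X_S(U)$. We write $H_v = H(\bar e)$ for the half-space of $e$ on the side of $v$. Distinct leaves give disjoint sets $H_v$.

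\begin{lemma}\label{lem:surgery}
With this notation, the following hold.
\begin{enumerate}
\item\label{item:unsplit} If $f \neq e$ is a direction at $v$, then $U$ does not split $H(f)$.
\item\label{item:inner} The sets $H_v \cap U$ and $H_v - U$ are cuts that cross no edge of $S$.
\item\label{item:outer} The set $U \cup H_v$ is a cut that crosses only edges of $X_S(U)$ other than $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three sets are non-empty and proper because $U$ crosses $e$. None of them crosses $e$, since the first two miss $H(e)$ and the third contains $H(\bar e)$. Let $f$ be any other edge, oriented away from $e$. Then $H(\bar f)$ contains a half-space of $e$, so $U$ crosses $f$ if and only if it splits $H(f)$.

If $f$ is on the same side of $e$ as $v$, then $U$ does not cross $f$ and $H(f) \subseteq H_v$. Hence neither $U$ nor any of the three sets splits $H(f)$. If $f$ is on the other side, then $H(f)$ is disjoint from $H_v$. Hence the first two sets do not split $H(f)$, and the third splits it only if $U$ does.
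\end{proof}

The next estimate will be used once with $r \geq 2$ and once with $r \geq 3$.

\begin{lemma}\label{lem:count}
Let $S$ be a one-edge free splitting and let $U$ be a cut such that $X_S(U)$ has $r \geq 2$ leaves. Then there is a cut $W$ that crosses no edge of $S$ and satisfies
\[ c(W) \leq \tfrac{1}{2}\abs{g}_S + \tfrac{1}{r}\,c(U). \]
\end{lemma}

\begin{proof}
For a leaf $v$, let $p_v$ be the number of edges of $\Gamma$ joining $H_v \cap U$ to $H_v - U$. The sets $H_v$ are disjoint, so $\sum_v p_v \leq c(U)$ and some leaf has $p_v \leq c(U)/r$. We have
\[ c(H_v \cap U) + c(H_v - U) = c(H_v) + 2p_v = \abs{g}_S + 2p_v. \]
By Lemma~\ref{lem:surgery}\eqref{item:inner}, we can take $W$ to be the lighter of these two cuts.
\end{proof}

\section{Descending to a minimal splitting}\label{sec:descent}

The goal of this section is Corollary~\ref{co:descent}, which bounds the distance from a one-edge free splitting to a minimal one. The cut provided by Lemma~\ref{lem:count} need not be a half-space of a splitting, and we first show how to replace it by one.

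Let $v$ be a vertex of a Grushko tree $T$. For a set $F$ of directions at $v$, put $H(F) = \bigcup_{e \in F} H(e)$ and $c(F) = c(H(F))$. Suppose $F$ is a finite, non-empty, proper subset of the directions, and that $aF \cap F = \emptyset$ for all non-trivial $a \in G_v$. We can then detach the edges of $F$ from $v$, attach them to a new vertex $v_F$, join $v$ to $v_F$ by a new edge, and extend equivariantly. We call the result $T_F$ the \emph{blow-up} along $F$. The stabilizer of $v_F$ is trivial and no vertex has valence one, so $T_F$ is a Grushko tree. It collapses to $T$, and $H(F)$ is a half-space of the new edge.

The following lemma is the only place where we use that the $A_i$ are torsion-free.

\begin{lemma}\label{lem:atom}
Let $F_0$ be a finite, non-empty, proper subset of the directions at $v$. Then there is another such subset $F$ with $c(F) \leq c(F_0)$ and $aF \cap F = \emptyset$ for all non-trivial $a \in G_v$. If $E$ is a $G_v$--invariant set of directions and $\abs{F_0 \cap E}$ is odd, then we can also arrange that $\abs{F \cap E}$ is odd.
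\end{lemma}

\begin{proof}
If $G_v$ is trivial, take $F = F_0$. Otherwise there are infinitely many directions, so all finite sets of them are proper. Call a finite set of directions \emph{good} if it is non-empty or, for the second statement, if it contains an odd number of elements of $E$. In either case, if two good sets $F$ and $F'$ intersect, then $F \cap F'$ and $F \cup F'$ are both good, or $F - F'$ and $F' - F$ are both good.

Among the good sets of least weight, choose $F$ of least cardinality. Suppose that $F' = aF$ meets $F$ for some $a \neq 1$. The set $F'$ is good and $c(F') = c(F)$. Moreover $F' \neq F$, because $a$ has infinite order and acts freely on the directions. So each of $F \cap F'$, $F - F'$ and $F' - F$ has fewer elements than $F$, and has weight greater than $c(F)$ if it is good. If $F \cup F'$ is good, its weight is at least $c(F)$. Thus one of the inequalities \eqref{eq:submodular} fails, which is a contradiction.
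\end{proof}

\begin{proposition}\label{prop:embed}
Suppose the cut $W$ crosses no edge of the free splitting $S$. Then $S$ is compatible with a one-edge free splitting $S'$ such that $\abs{g}_{S'} \leq c(W)$.
\end{proposition}

\begin{proof}
Among the Grushko trees that collapse to $S$, choose $T$ with $\abs{g}_T$ least. Among the cuts of weight at most $c(W)$ that cross no edge of $S$, choose $U$ crossing the fewest edges of $T$. The complement $U^c$ is an equally good choice.

\medskip \noindent {\it Claim.} The cut $U$ crosses no edge of $T$.

\begin{proof}[Proof of Claim]
Otherwise, let $v$ be a leaf of $X_T(U)$ and let $e$ be the direction at $v$ in $X_T(U)$. By Lemma~\ref{lem:surgery}\eqref{item:outer} and the choice of $U$, we have $c(U \cup H_v) > c(U)$. Then \eqref{eq:submodular} gives $c(H_v \cap U) < c(H_v)$. The same argument for $U^c$ gives $c(H_v - U) < c(H_v)$.

By Lemmas~\ref{lem:finite}\eqref{item:vertex} and~\ref{lem:surgery}\eqref{item:unsplit}, after possibly replacing $U$ by $U^c$, we have $H_v \cap U = H(F_1)$ for a finite set $F_1$ of directions at $v$ with $e \notin F_1$. Let $F_2 = F_1 \cup \{e\}$, so that $H(F_2) = (H_v - U)^c$. Both $F_1$ and $F_2$ are non-empty and proper, and both have weight less than $c(H_v) = c(H(e))$.

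Let $E$ be the set of directions at $v$ that are translates of $e$ or of $\bar e$. One of $\abs{F_1 \cap E}$ and $\abs{F_2 \cap E}$ is odd. Lemma~\ref{lem:atom} therefore gives a set $F$, along which we can blow up, with $c(F) < c(H(e))$ and $\abs{F \cap E}$ odd. Now $E$ consists of at most two $G_v$--orbits and $F$ meets each orbit at most once. So $\abs{F \cap E} = 1$.

In $T_F$, the vertex $v_F$ is thus incident to exactly one edge in the orbit of $e$. Hence each edge in this orbit has exactly one endpoint in the orbit of $v_F$, and the union of these edges is a disjoint union of stars, with centers outside the orbit of $v_F$. Collapsing the stars creates no new elliptic elements, so it produces a Grushko tree $T'$. As $U$ crosses $e$, this edge is not an edge of $S$, and so $T'$ still collapses to $S$. But \eqref{eq:length} gives
\[ \abs{g}_{T'} = \abs{g}_T + c(F) - c(H(e)) < \abs{g}_T, \]
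contrary to the choice of $T$.
\end{proof}

Start at any vertex of $T$ and keep moving along directions whose half-space is split by $U$. By the claim this path never backtracks, and so by Lemma~\ref{lem:finite}\eqref{item:far} it stops. At the last vertex $v$, the cut $U$ splits the half-space of no direction. By Lemma~\ref{lem:finite}\eqref{item:vertex}, one of $U$, $U^c$ equals $H(F_0)$ for a finite, non-empty, proper set $F_0$ of directions at $v$. Let $F$ be given by Lemma~\ref{lem:atom}, and let $S'$ be the collapse of $T_F$ that keeps only the new edges. Then $T_F$ collapses to both $S$ and $S'$, and $\abs{g}_{S'} = c(F) \leq c(U) \leq c(W)$.
\end{proof}

\begin{corollary}\label{co:descent}
Let $S$ be a one-edge free splitting and $r \geq 0$ an integer with $\abs{g}_S < 2^r$. Then $S$ is within distance $r$ of a splitting that is minimal for $g$.
\end{corollary}

\begin{proof}
Let $U$ be a cut of weight $m = m(g)$. There is a cut $W$ that crosses no edge of $S$ and has $c(W) \leq \frac12(\abs{g}_S + m)$: take $W = U$ if $X_S(U)$ is empty, and use Lemma~\ref{lem:count} otherwise. By Proposition~\ref{prop:embed}, $S$ is compatible with a one-edge free splitting $S'$ such that
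\[ \abs{g}_{S'} - m \leq \tfrac12(\abs{g}_S - m). \]
After $r$ such steps the excess over $m$ is a non-negative integer less than $1$.
\end{proof}

\section{Elements of length at most two}\label{sec:two}

This section contains our only construction of splittings with non-trivial edge stabilizers.

\begin{lemma}\label{lem:two}
Let $S$ be a one-edge free splitting and let $h$ be non-peripheral with $\abs{h}_S \leq 2$. Then $h$ is elliptic in a $\calZ$--splitting $Z$ with $d(S,Z) \leq 1$.
\end{lemma}

\begin{proof}
We may assume that $h$ is hyperbolic in $S$. The tree $S$ comes from a free product $G = A * B$, or from an HNN extension $G = A * \I{t}$ with vertex group $A$. After conjugating and inverting $h$, the normal form theorem leaves three possibilities:
\begin{itemize}
\item[(i)] $G = A * \I{t}$ and $h = ta$ or $h = tatb$, with $a,b \in A$;
\item[(ii)] $G = A * \I{t}$ and $h = (tat^{-1})b$, with $a,b \in A$ non-trivial;
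\item[(iii)] $G = A * B$ and $h = ab$, with $a \in A$ and $b \in B$ non-trivial.
\end{itemize}

In case (i), put $s = ta$, so that $h = s$ or $h = s^2a^{-1}b$. Let $Z$ be the Bass--Serre tree of
\[ G = \I{s} *_{\I{s^2}} \bigl(\I{s^2} * A\bigr). \]
The element $s^2$ is hyperbolic in $S$, hence non-peripheral. Both $h$ and $A$ are elliptic in $Z$, and $A$ contains a non-peripheral element by (F1). So $Z$ is as required.

In cases (ii) and (iii), $h$ is a product of two elements that fix the two endpoints of an edge $e$ of $S$. Suppose first that $a$ and $b$ are both peripheral. By (F2), $S$ is a collapse of a Grushko tree $T$ in which these two elements still fix the endpoints of $e$. By (F1), collapsing the orbit of $e$ in $T$ leaves a free splitting $Z$. It is compatible with $S$, and $h$ is elliptic in it.

Otherwise, by symmetry, we may assume that $a$ is non-peripheral. In case (ii), let $Z$ be given by the HNN extension of $A * \I{tat^{-1}}$ over $\I{a}$ with stable letter $t$. In case (iii) with $A \neq \I{a}$, let $Z$ be given by $G = A *_{\I{a}} (\I{a} * B)$. In both cases $h$ is elliptic in $Z$, and $a$ is elliptic in $S$ and in $Z$.

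Finally, in case (iii) with $A = \I{a}$, each $A_i$ is conjugate into $B$ and $G = \I{h} * B$. Let $Z$ be the tree of this free product. The group $B$ is elliptic in $S$ and in $Z$, and it contains a non-peripheral element by (F1), applied to the HNN extension with vertex group $B$ and stable letter $a$.
\end{proof}

\section{Minimal splittings are close}\label{sec:minimal}

In this section we bound the distance between two splittings that are minimal for $g$. We begin with two lemmas that do not involve $g$.

Let $S$ and $S'$ be one-edge free splittings. Edges $e \subset S$ and $f \subset S'$ \emph{cross} if each half-space of $e$ meets each half-space of $f$. The edges that cross $e$ form the finite tree $X_e = X_{S'}(H(e))$, and those that cross $f$ form $X_f = X_S(H(f))$. Let $i(S,S')$ be the number of orbits of crossing pairs. As $G$ acts freely and transitively on the edges of each splitting, every $X_e$ and every $X_f$ has exactly $i(S,S')$ edges.

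\begin{lemma}\label{lem:few}
If $i(S,S') \leq 2$, then $d(S,S') \leq 4$.
\end{lemma}

\begin{proof}
By (F1), some non-peripheral element $a$ fixes a vertex $v$ of $S$. If $a$ is elliptic in $S'$, we are done. Otherwise, fix an oriented edge $f$ of $S'$. Among seven consecutive edges on the axis of $a$ in $S'$, there are four, say $y_1f,\ldots,y_4f$, that point the same way along the axis.

The element $a_j = y_j^{-1}ay_j$ fixes the vertex $v_j = y_j^{-1}v$ of $S$, and by \eqref{eq:axis} the set $H(f)$ contains exactly one of $a_j^{\pm 1}$. If an edge of $S$ separates $v_j$ from $v_l$, then one of its half-spaces contains $a_j^{\pm1}$ and the other contains $a_l^{\pm 1}$, so it crosses $f$. Hence $v_1,\ldots,v_4$ span a tree with at most two edges, and $v_j = v_l$ for some $j \neq l$.

Now $b = y_ly_j^{-1}$ fixes $v$. It also takes $y_jf$ to the distinct, coherently oriented edge $y_lf$, so it is hyperbolic in $S'$ with $\abs{b}_{S'} \leq 6$. Thus $b$ is non-peripheral, and $m(b) = 0$ because $\abs{b}_S = 0$. By Corollary~\ref{co:descent} applied to $b$, the splitting $S'$ is within distance $3$ of one in which $b$ is elliptic, and the latter is within distance $1$ of $S$.
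\end{proof}

\begin{lemma}\label{lem:surface}
Suppose $i(S,S') \geq 3$ and all of the trees $X_e$ and $X_f$ are arcs. Then there is a non-peripheral element $h$ with $\abs{h}_S \leq 2$ and $\abs{h}_{S'} \leq 2$.
\end{lemma}

\begin{proof}
Let $C \subset S \times S'$ be the union of the squares $e \times f$ for which $e$ and $f$ cross. A \emph{horizontal} side $e \times \{x\}$ lies in two squares if $x$ is an interior vertex of $X_e$, and in one square if $x$ is an endpoint. The same holds for \emph{vertical} sides $\{y\} \times f$. Call a side \emph{free} if it lies in only one square. The group $G$ acts freely on squares and on sides, and there are two orbits of free horizontal sides and two orbits of free vertical sides.

Take one square from each of the finitely many orbits, and glue two sides together whenever they are in the same orbit. Sides are glued in pairs, so the result is a compact surface $\Sigma$. Its boundary consists of two horizontal and two vertical edges. Away from the vertices, $C \to \Sigma$ is the covering map given by the action of $G$.

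Choose a boundary circle of $\Sigma$ that contains a horizontal edge. Pushing it slightly off the vertices, lifting, and pushing back, we obtain a bi-infinite path $\gamma$ of free sides in $C$ and an element $h \in G$ that shifts $\gamma$ by one turn around the circle. One turn contains at most two sides of each kind. Projecting to $S$ and to $S'$ gives $\abs{h}_S \leq 2$ and $\abs{h}_{S'} \leq 2$.

It remains to see that $h$ is non-peripheral. Suppose the projection of $\gamma$ to $S$ backtracks along an edge $e$. Then $\gamma$ traverses sides $e \times \{x\}$ and $e \times \{x'\}$ in opposite directions, with at most two vertical sides between them. So $x$ and $x'$ are endpoints of $X_e$ at distance at most $2$. As $X_e$ has length at least $3$, we get $x = x'$. Thus $\gamma$ traverses one side in both directions, which is impossible because it runs around a boundary circle in a single direction. The projection is therefore a line in $S$ along which $h$ translates. So $h$ is hyperbolic in $S$, and hence non-peripheral.
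\end{proof}

\begin{proposition}\label{prop:minimal}
If $S$ and $S'$ are minimal for $g$, then $d(S,S') \leq 4$.
\end{proposition}

\begin{proof}
Let $m = m(g)$. If $m = 0$, then $g$ is elliptic in both splittings and $d(S,S') \leq 1$. So assume $m > 0$. By Lemma~\ref{lem:few}, we may also assume $i(S,S') \geq 3$.

If some $X_e$ had at least three leaves, then Lemma~\ref{lem:count}, applied to $S'$ and $U = H(e)$, would give a cut of weight at most $m/2 + m/3 < m$. This is impossible, so every $X_e$ is an arc, and likewise every $X_f$. Let $h$ be given by Lemma~\ref{lem:surface}. By Lemma~\ref{lem:two}, $h$ is elliptic in $\calZ$--splittings $Z$ and $Z'$ with $d(S,Z) \leq 1$ and $d(S',Z') \leq 1$. Since $d(Z,Z') \leq 1$, we conclude that $d(S,S') \leq 3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main proof}

We recall the statement, and then combine Corollary~\ref{co:descent} with Proposition~\ref{prop:minimal}.

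\begin{mainagain}
Suppose $(G,\calA)$ is a non-sporadic torsion-free free product, $g \in G$ is non-peripheral and $L \geq 1$. Then $\pi(\calO_L(g))$ has diameter at most $2\log_2 L + 6$ in $\ZF$.
\end{mainagain}

\begin{proof}
Set $r = \lfloor \log_2 L \rfloor$, and let $T_0, T_1 \in \calO_L(g)$. By (F1) and \eqref{eq:length}, each $\pi(T_j)$ collapses to a one-edge free splitting in which $g$ has length at most $L/2 < 2^r$. By Corollary~\ref{co:descent}, there is a splitting $S_j$ that is minimal for $g$ with $d(\pi(T_j),S_j) \leq r + 1$. Proposition~\ref{prop:minimal} now gives
\[ d(\pi(T_0),\pi(T_1)) \leq d(\pi(T_0),S_0) + d(S_0,S_1) + d(S_1,\pi(T_1)) \leq 2(r+1) + 4 \leq 2\log_2 L + 6. \qedhere \]
\end{proof}

\begin{remark}
Taking $r = \lfloor \log_2 L \rfloor + 1$ instead, the same proof shows that the set of all free splittings $S$ with $\abs{g}_S \leq L$, Grushko or not, has diameter at most $2\log_2 L + 8$.
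\end{remark}

\end{document}
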